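\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}

\title[Existence and multiplicity of singular shock profiles]{Existence, nonexistence and multiplicity of viscous\\ singular shock profiles in a model of two-phase flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study over-compressive singular shocks in the Keyfitz--Sanders--Sever model of incompressible two-phase flow. Hsu constructed Dafermos profiles for them under a connecting orbit hypothesis, which he conjectured to hold automatically. We give a necessary and sufficient condition for such a shock to be a limit of self-similar viscous solutions. The condition holds for every stationary shock, but fails on an open set of data containing shocks of every nonzero speed. In particular the conjecture is false. When the condition holds strictly, the shock has exactly two profiles, and they grow at different exponential rates. The regularized Riemann problem itself is solvable for all data and all viscosities.
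\end{abstract}

\maketitle

\section{Introduction}

Keyfitz, Sanders and Sever \cite{KSS} reduced the single-pressure model of two incompressible fluids, with densities $\rho_1>\rho_2>0$, to the system
\begin{equation}\label{claw}
\beta_t+(vB_1(\beta))_x=0,\qquad v_t+(v^2B_2(\beta))_x=0,
\end{equation}
where
\[
B_1(\beta)=\frac{(\beta-\rho_1)(\beta-\rho_2)}{\beta},\qquad
B_2(\beta)=\tfrac12B_1'(\beta)=\frac{\beta^2-\rho_1\rho_2}{2\beta^2}.
\]
Here $\beta\in[\rho_2,\rho_1]$ is a weighted volume fraction and $v$ is a momentum difference. The characteristic speeds are nonreal in
\[
\cD=(\rho_2,\rho_1)\times(0,\infty),
\]
and the Riemann solutions of \cite{KSS} contain singular shocks, along which $v$ carries a Dirac mass. Writing \eqref{claw} as $u_t+f(u)_x=0$ with $u=(\beta,v)$, one would like to obtain these shocks as limits of solutions of the Dafermos regularization \cite{Daf}
\begin{equation}\label{daf}
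u_t+f(u)_x=\eps t\,u_{xx}.
\end{equation}

Keyfitz, Sever and Zhang \cite{KSZ} constructed approximate viscous solutions for over-compressive data. Exact solutions were obtained by Hsu \cite{Hsu} by geometric singular perturbation theory, an approach to singular shocks that goes back to Schecter \cite{Sch}; see \cite{Hsu2,Tsi,AKN} for other systems. Besides over-compressivity, Hsu's theorem assumes that two planar systems have orbits joining the end states to infinity. He verified this hypothesis, called (H3), for small shock speeds under several sign conditions, and conjectured that it follows from over-compressivity \cite[Section 3]{Hsu}.

We show that the conjecture is false for every pair of densities, and that (H3) cannot be removed from the theorem: an open set of over-compressive singular shocks cannot be approximated, even weakly, by self-similar solutions of \eqref{daf}. We characterize the shocks that can be approximated, and under (H3) we find all of their profiles. There are two: Hsu's profile, which has one exponentially high peak, and a second one with two such peaks.

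The obstruction comes from limit cycles. That limit cycles can prevent classical shocks from having viscous profiles is known; see \v Cani\'c and Plohr \cite{CP} and Peters \cite{Pet}. Our coordinates at $v=\infty$ and the one-peak configuration are taken from \cite{Hsu}. To distinguish a focus from a center we use the methods of Filippov \cite{Fil} and Cherkas \cite{Che} for Li\'enard equations.

The results are stated in Section \ref{sec_main}, and the planar systems are analyzed in Section \ref{sec_planar}. Section \ref{sec_tools} follows a solution from a peak to its end states, and Section \ref{sec_config} studies an arbitrary sequence of solutions converging to the shock. The Main Theorem is proved in Section \ref{sec_complete}. Section \ref{sec_all} treats arbitrary Riemann data, and Section \ref{sec_focus} contains a computation postponed from Section \ref{sec_planar}.

\section{Main Result}\label{sec_main}

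A function of $\xi=x/t$ solves \eqref{daf} with Riemann data $(u_L,u_R)$ when
\begin{gather}
\eps u''=(Df(u)-\xi)u',\label{ode}\\
u(-\infty)=u_L,\qquad u(+\infty)=u_R.\label{bc}
\end{gather}
With each solution we associate $w=f(u)-\xi u-\eps u'$, so that
\begin{equation}\label{sys}
\eps u'=f(u)-\xi u-w,\qquad w'=-u.
\end{equation}
For $\beta_L\ne\beta_R$ put
\begin{equation}\label{def_s}
s=\frac{v_LB_1(\beta_L)-v_RB_1(\beta_R)}{\beta_L-\beta_R},\qquad
w_L=f(u_L)-su_L,\qquad w_R=f(u_R)-su_R.
\end{equation}
These vectors have the same first component. We write $w_L=(w_{10},w_{2L})$, $w_R=(w_{10},w_{2R})$ and $e_0=w_{2L}-w_{2R}$. The singular shock is the distribution
\[
U(\xi)=u_L+(u_R-u_L)\mathrm H(\xi-s)+(0,e_0)\,\delta(\xi-s),
\]
where $\mathrm H$ is the Heaviside function. A \emph{viscous profile} for $U$ is a family of solutions of \eqref{ode}--\eqref{bc}, defined for small $\eps>0$, that converges to $U$ in distributions.

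The fast dynamics at the shock are given by the planar systems
\begin{equation}\label{planar}
\dot\beta=vB_1(\beta)-s\beta-w_{10},\qquad \dot v=v^2B_2(\beta)-sv-\omega,
\end{equation}
with parameter $\omega\in\R$. Let $P_L=(\rho_1,+\infty)$ and $P_R=(\rho_2,+\infty)$, and let $\lambda_\pm$ be the eigenvalues of $Df$, whose real part is $vB_1'(\beta)$. The hypotheses of \cite{Hsu} are the following.
\begin{enumerate}
\item[(H1)] $\re\lambda_\pm(u_R)<s<\re\lambda_\pm(u_L)$.
\item[(H2)] $e_0>0$.
\item[(H3)] System \eqref{planar} has an orbit from $u_L$ to $P_L$ when $\omega=w_{2L}$, and an orbit from $P_R$ to $u_R$ when $\omega=w_{2R}$.
\end{enumerate}

Suppose that $u_L,u_R\in\cD$ satisfy (H1). We show in Section \ref{sec_planar} that
\[
v_*=\min_{\rho_2<\beta<\rho_1}\frac{s\beta+w_{10}}{B_1(\beta)}>0,
\qquad w_{2R}<\omega_0:=-\tfrac12sv_*<w_{2L}.
\]
We also show that \eqref{planar} has an orbit from $P_R$ to $P_L$ for exactly one value $\omega=\omega_\infty$. The numbers $\omega_0$ and $\omega_\infty$, together with all $\omega$ for which \eqref{planar} has a periodic orbit in $\cD$, fill a compact interval $[\omega_-,\omega_+]$. For given densities, all of these numbers depend only on $(s,w_{10})$. Finally, set
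\[
\mu=\frac{\rho_1-\rho_2}{2(\rho_1+\rho_2)}.
\]

\begin{main}
Let $u_L,u_R\in\cD$, with $\beta_L\neq\beta_R$, satisfy $\mathrm{(H1)}$.
\begin{enumerate}
\item[(a)] There is a sequence of solutions $u_n:\R\to\cD$ of \eqref{ode}, with $\eps_n\to0$, converging to $U$ in distributions if and only if
\begin{equation}\label{crit}
w_{2R}\le\omega_-\quad\text{and}\quad\omega_+\le w_{2L}.
\end{equation}
If \eqref{crit} fails, then $U$ has no viscous profile.
\item[(b)] Both inequalities in \eqref{crit} are strict if and only if $\mathrm{(H3)}$ holds. In that case $U$ has viscous profiles $u^{(1)}_\eps$ and $u^{(2)}_\eps$ with
\begin{equation}\label{rates}
\begin{aligned}
\lim_{\eps\to0}\eps\log\max_\xi v^{(1)}_\eps&=\mu e_0,\\
\lim_{\eps\to0}\eps\log\max_\xi v^{(2)}_\eps&=\mu\max\{w_{2L}-\omega_\infty,\ \omega_\infty-w_{2R}\}<\mu e_0.
\end{aligned}
\end{equation}
There are no others: if solutions $u_n$ of \eqref{ode}--\eqref{bc}, with $\eps_n\to0$, converge to $U$ in distributions, then $u_n\in\{u^{(1)}_{\eps_n},u^{(2)}_{\eps_n}\}$ for all large $n$.
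\item[(c)] The thresholds satisfy
\[
\min\{0,-sv_*\}\le\omega_-\le\omega_0\le\omega_+\le\max\{0,-sv_*\},
\]
and $\omega_-<\omega_+$ if and only if $s\ne0$. The data that satisfy $\mathrm{(H1)}$ and violate \eqref{crit} form an open set, which contains shocks of every speed $s\neq0$.
\end{enumerate}
\end{main}

Each alternative can be detected by explicit conditions. Define
\[
\sigma(\beta)=\frac{\beta^2-\rho_1\rho_2}{(\rho_1-\beta)(\beta-\rho_2)},
\]
a function that maps $(\rho_2,\rho_1)$ onto $\R$.

\begin{cor}\label{cor}
Consider data in $\cD$ satisfying $\mathrm{(H1)}$.
\begin{enumerate}
\item[(i)] If $s=0$, or if $\beta_R\le\sqrt{\rho_1\rho_2}\le\beta_L$ and $w_{2R}<0<w_{2L}$, then $U$ has exactly two viscous profiles.
\item[(ii)] Fix $u_L$ with $\sigma(\beta_L)\in(-3,0)\cup(1,\infty)$. There is $\eta>0$ such that $U$ has no viscous profile whenever $\re\lambda_\pm(u_L)-s<\eta$.
\end{enumerate}
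\end{cor}

Part (i) removes the smallness of $|s|$ from \cite[Proposition 3.3]{Hsu}. Part (ii) applies, for instance, to $\rho_1=2$, $\rho_2=1$ and $u_L=(1.9,1)$, the left state of the sample data in \cite{Hsu}. In (ii) the regularized problem still has solutions, by the next theorem; they do not converge to $U$.

\begin{thm}\label{thm_all}
For all $u_L,u_R\in[\rho_2,\rho_1]\times\R$ and all $\eps>0$, problem \eqref{ode}--\eqref{bc} has a solution with $\rho_2\le\beta\le\rho_1$.
\end{thm}

\begin{rmk}
The growth rate stated in the arXiv version of \cite{Hsu} is $2\mu e_0$. Solving the matching relations in Section 5.3 of that paper gives $\mu e_0$, in agreement with \eqref{rates}. End states with $\beta=\rho_1$ or $\rho_2$ are treated in Remark \ref{rmk_edge}; for them (H1) alone yields a profile. Data with negative $v$ are covered by the symmetry $(x,v)\mapsto(-x,-v)$.
\end{rmk}

\begin{rmk}
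When \eqref{crit} holds with an equality, the sequence constructed in (a) has end states tending to $u_L$ and $u_R$. We do not decide whether \eqref{bc} can then be met exactly. Nor do we identify the limits of the solutions in Theorem \ref{thm_all} when \eqref{crit} fails.
\end{rmk}

\section{A Necessary and Sufficient Condition for (H3)}\label{sec_planar}

\subsection{The Planar System}
We work in the strip $S=(\rho_2,\rho_1)\times\R$ and use the notation
\[
A=-B_1>0,\qquad \ell(\beta)=-s\beta-w_{10},\qquad V=\ell/A,\qquad E=V^2B_2-sV.
\]
The first equation of \eqref{planar} is $\dot\beta=A(V-v)$, with nullcline $\cN=\{v=V(\beta)\}$. The equilibria in $S$ are the points of $\cN$ at which $E=\omega$. Direct computation gives
\begin{gather}
AV'=VB_1'-s,\qquad E'=A(V')^2+V^2B_2',\label{VE}\\
V=s+\frac1{\rho_1-\rho_2}\Big(\frac{\rho_1\ell(\rho_1)}{\rho_1-\beta}+\frac{\rho_2\ell(\rho_2)}{\beta-\rho_2}\Big).\label{Vfrac}
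\end{gather}
Since $B_2'>0$, we also have
\begin{equation}\label{turn}
\det\big(p,Df(u)p\big)=v^2B_2'(\beta)p_1^2+A(\beta)p_2^2>0\qquad(u\in\cD,\ p\ne0).
\end{equation}
Hence every nonconstant solution of \eqref{planar} or \eqref{ode} in $\cD$ is a curve of positive curvature.

Call $(s,w_{10})$ \emph{admissible} if $\ell>0$ on $[\rho_2,\rho_1]$. Then $V$ is positive and strictly convex, and tends to $+\infty$ at both ends. It attains its minimum $v_*$ at a single point $\beta_*$. The function $E$ increases from $-\infty$ to $+\infty$, and $E(\beta_*)=\omega_0$. Thus for each $\omega$ there is exactly one equilibrium $\bar u(s,w_{10},\omega)$ in $S$. It lies in $\cD$, so its eigenvalues are nonreal, and their real part is $AV'$. It is a source if $\omega>\omega_0$ and a sink if $\omega<\omega_0$.

\begin{lem}\label{lem_H1}
Data in $\cD$ with $\beta_L\neq\beta_R$ satisfy $\mathrm{(H1)}$ if and only if $(s,w_{10})$ is admissible and $w_{2R}<\omega_0<w_{2L}$. Every such quadruple $(s,w_{10},w_{2L},w_{2R})$ arises from data in $\cD$.
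\end{lem}

\begin{proof}
Both states lie on $\cN$, so by \eqref{VE} condition (H1) reads $V'(\beta_R)<0<V'(\beta_L)$. If $V'$ changes sign, then $\ell(\rho_1)\ell(\rho_2)>0$ by \eqref{Vfrac}, and both factors are positive because $\ell(\beta_L)=v_LA(\beta_L)>0$. The rest follows from the preceding paragraph, with $u_L=\bar u(s,w_L)$ and $u_R=\bar u(s,w_R)$.
\end{proof}

For the rest of this section $(s,w_{10})$ is admissible. Putting $r=1/v$ and multiplying the vector field by $r$ gives
\begin{equation}\label{planar_r}
\dot\beta=B_1(\beta)+\ell(\beta)r,\qquad \dot r=-rB_2(\beta)+sr^2+\omega r^3.
\end{equation}
The points $P_L$ and $P_R$ become the hyperbolic saddles $(\rho_i,0)$, with eigenvalue $2B_2(\rho_i)$ along $\{r=0\}$ and transverse eigenvalue $-B_2(\rho_i)$. Here
\begin{equation}\label{B2}
B_2(\rho_1)=\frac{\rho_1-\rho_2}{2\rho_1},\qquad B_2(\rho_2)=-\frac{\rho_1-\rho_2}{2\rho_2},\qquad
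\frac1{B_2(\rho_1)}-\frac1{B_2(\rho_2)}=\frac1\mu.
\end{equation}
Let $\gamma_L$ be the branch of the stable manifold of $P_L$, and $\gamma_R$ the branch of the unstable manifold of $P_R$, that enter $\{r>0\}$. The eigenvectors show that
\begin{equation}\label{twothirds}
vA(\beta)\to\tfrac23\ell(\rho_i)
\end{equation}
as these orbits approach their saddles. Near the saddles they therefore lie in $S$, below $\cN$.

The substitution $Q=A^{-1/2}(V-v)$ brings \eqref{planar} to the Li\'enard form
\begin{equation}\label{lienard}
\dot\beta=A^{3/2}Q,\qquad \dot Q=2AV'Q-A^{-1/2}(E-\omega).
\end{equation}
Define
\[
F(\beta)=\int_{\beta_*}^\beta2A^{-1/2}V',\qquad G(\beta)=\int_{\beta_*}^\beta A^{-2}(E-\omega),\qquad \cH=\tfrac12Q^2+G.
\]
The sublevel sets of $\cH$ are compact in $S$, we have $\cH\ge0$ on $\{\beta=\beta_*\}$, and
\begin{equation}\label{energy}
\dot\cH=2AV'Q^2=F'Q\dot\beta.
\end{equation}
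So along nonconstant orbits $\cH$ strictly decreases in $\{\beta<\beta_*\}$ and strictly increases in $\{\beta>\beta_*\}$. Note also that $\ddot\beta=-A(E-\omega)\ne0$ on $\cN\setminus\{\bar u\}$.

\subsection{The Displacement Function}
Let $v_*<y<\infty$. The forward orbit of $(\beta_*,y)$ enters $\{\beta<\beta_*\}$, and while there it stays in a compact set. It cannot remain there with $\beta$ eventually monotone, for it would then converge to $\bar u$ without spiraling. It therefore begins with an \emph{upper arc} above $\cN$, on which $\beta$ decreases, ending at a \emph{turning point} on $\cN$. Next comes a \emph{lower arc} below $\cN$, on which $\beta$ increases. We stop this arc when it first meets $\{\beta=\beta_*\}$ or $\cN$, and call the two arcs the \emph{forward excursion}. For $y=\infty$ the excursion consists of a lower arc only, namely the initial part of $\gamma_R$.

Let $a(y,\omega)$ be the $v$-coordinate of the end point if that point is not on $\cN$, and put $a(y,\omega)=v_*$ if it is. In the latter case $\ddot\beta<0$ at the end point, so $E>\omega$ from there up to $\beta_*$. Hence $\omega<\omega_0$, the end point has $\cH\le0$, and the orbit does not subsequently enter $\{\beta>\beta_*\}$. In both cases
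\begin{equation}\label{Hend}
\max\{\cH_{\rm end},0\}=\frac{(v_*-a)^2}{2A(\beta_*)}.
\end{equation}
The \emph{backward excursion} through $\{\beta>\beta_*\}$ and the number $b(y,\omega)\le v_*$ are defined in the same way, with time reversed and $\gamma_L$ in place of $\gamma_R$. Thus
\begin{equation}\label{ab}
a<v_*\ \text{ if }\omega\ge\omega_0,\qquad b<v_*\ \text{ if }\omega\le\omega_0.
\end{equation}

Set $d=b-a$. By \eqref{ab}, a zero of $d$ gives a periodic orbit if $y<\infty$, and a connection $\gamma_R=\gamma_L$ lying below $\cN$ if $y=\infty$. Conversely, by \eqref{energy} a periodic orbit in $S$ visits both sides of $\{\beta=\beta_*\}$. It meets the transversal half-line $\{\beta=\beta_*,\,v<v_*\}$ only once, so it gives a zero of $d$.

\begin{lem}\label{lem_d}
The function $d$ is continuous in $(s,w_{10},y,\omega)$ for $y\in(v_*,\infty]$, and strictly increasing in $\omega$. At a zero of $d(\infty,\cdot)$ we have $\partial_\omega d>0$. As $y\to\infty$, the two turning points tend to $P_R$ and $P_L$.
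\end{lem}

\begin{proof}
As $y\to\infty$, the point $(\beta_*,y)$ approaches the stable manifold of $P_R$, which lies in $\{r=0\}$. Its orbit therefore passes close to $P_R$, turns there, and then follows $\gamma_R$. This and its time-reversed version prove the last assertion.

Where $a<v_*$, continuity of $a$ now follows from transversality. Where $a=v_*$, the excursion contains, for any $\eta>0$, a point with $\beta<\beta_*$ and $\cH<\eta$. Nearby orbits also reach $\cH<\eta$ before returning to $\beta=\beta_*$, so \eqref{Hend} gives continuity there too. The same applies to $b$.

Let $y<\infty$ and $\omega<\tilde\omega$, and use tildes for objects belonging to $\tilde\omega$. We claim that $a<v_*$ implies $\tilde a<a$. Suppose that $\tilde a\ge a$. Increasing $\omega$ lowers $\dot v$ and leaves $\dot\beta$ unchanged, so the new orbit can cross the old arcs only downward. Its upper arc thus lies below the old one and turns at a larger value of $\beta$. Its lower arc ends on or above the old one, and hence lies above it throughout. So $|\tilde Q|<|Q|$ in the interior of both arcs. The loss of energy along an excursion is $\int|F'Q|\,|d\beta|$, and the initial energies agree. Therefore $\tilde\cH_{\rm end}>\cH_{\rm end}>0$, contradicting \eqref{Hend}.

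Now let $y=\infty$ and $a<v_*$. The excursion is a graph $v=\phi(\beta,\omega)$ over $(\rho_2,\beta_*]$ satisfying
\[
\phi_\beta=M(\beta,\phi),\qquad M(\beta,v)=\frac{v^2B_2-sv-\omega}{\ell-vA}.
\]
The function $1/\phi$ is smooth up to $\beta=\rho_2$, so $\Delta=\phi_\omega$ is $O((\beta-\rho_2)^{-2})$. It solves
\[
\Delta_\beta=M_v\Delta-(\ell-\phi A)^{-1},
\]
and \eqref{twothirds} gives $(\beta-\rho_2)M_v\to-4$ as $\beta\to\rho_2$. If $\Delta(\beta_*)\ge0$, then $\Delta>0$ on $(\rho_2,\beta_*)$, and $\Delta_\beta\le-3\Delta/(\beta-\rho_2)$ near $\rho_2$. This makes $\Delta$ at least a positive multiple of $(\beta-\rho_2)^{-3}$ near $\rho_2$, a contradiction. Hence $\partial_\omega a<0$.

For every $y$, then, $a$ is nonincreasing in $\omega$, and strictly decreasing where $a<v_*$. Symmetrically, $b$ is nondecreasing, and strictly increasing where $b<v_*$, with $\partial_\omega b>0$ there if $y=\infty$. The lemma now follows from \eqref{ab}.
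\end{proof}

\begin{prop}\label{prop_Omega}
For each $y\in(v_*,\infty]$ the function $d(y,\cdot)$ has a unique zero $\Omega(y)$, which lies in the closed interval with end points $0$ and $-sv_*$. With $\Omega(v_*)=\omega_0$, the function $\Omega$ is continuous on $[v_*,\infty]$.
\end{prop}

\begin{proof}
Consider a periodic orbit in $S$. It surrounds $\bar u$, and it cannot meet $\{v=0\}$, where $\dot v=-\omega$. So it lies in $\cD$, and by \eqref{turn} it bounds a convex region $W$. Let $v_0=\min_Wv\in(0,v_*)$. Along solutions of \eqref{planar},
\[
\frac d{dt}\Big(\frac{3A}{v^2}-\frac{2\ell}{v^3}\Big)=-\Big(\frac{4s}{v^3}+\frac{6\omega}{v^4}\Big)\dot\beta.
\]
Integrating around the orbit and applying Green's theorem, we get
\[
\omega=-\tfrac12s\tilde v,\qquad \tilde v=\iint_Wv^{-4}\Big/\iint_Wv^{-5}.
\]
Write the width of $W$ at height $v>v_0$ as $(v-v_0)m(v)$. By convexity $m$ is nonincreasing, so
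\[
\iint_W\frac{v-2v_0}{v^5}\le m(2v_0)\int_{v_0}^\infty\frac{(v-v_0)(v-2v_0)}{v^5}\,dv=0.
\]
Thus $0<\tilde v\le2v_0<2v_*$, and $\omega$ lies between $0$ and $-sv_*$.

If $\omega>\omega_0$, then $\ddot\beta>0$ at $(\beta_*,v_*)$. The backward orbit of this point enters $\{\beta>\beta_*\}$, and $\cH$ becomes negative on it. The same is true for $(\beta_*,y)$ with $y$ slightly larger than $v_*$, so that $b=v_*$ and $d(y,\omega)>0$. Likewise $d(y,\omega)<0$ for $y$ near $v_*$ if $\omega<\omega_0$.

If $\omega>\max\{0,-sv_*\}$, then $d(\cdot,\omega)$ has no zero in $(v_*,\infty)$. So it is positive there, and nonnegative at $\infty$. The opposite signs hold if $\omega<\min\{0,-sv_*\}$. Lemma \ref{lem_d} now gives the existence, uniqueness, range and continuity of $\Omega$ on $(v_*,\infty]$. Continuity at $v_*$ follows from the previous paragraph.
\end{proof}

The thresholds of Section \ref{sec_main} are
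\[
\omega_-=\min\Omega,\qquad\omega_\infty=\Omega(\infty),\qquad\omega_+=\max\Omega.
\]
Note that $d(y,\omega)$ has the sign of $\omega-\Omega(y)$.

\begin{prop}\label{prop_focus}
If $s\ne0$, then $d(y,\omega_0)\ne0$ for all $y>v_*$ close to $v_*$. Its sign is that of $\sigma(1-\sigma)(3+\sigma)$, where $\sigma=\sigma(\beta_*)$, whenever this product is nonzero.
\end{prop}

The proof is given in Section \ref{sec_focus}.

\subsection{Trapping Regions}
A \emph{forward trap} is a compact forward invariant set $K\subset S$ that is mapped into its interior by the time-$T$ flow of \eqref{planar} for some $T>0$. Backward traps are defined by reversing time.

\begin{lem}\label{lem_trap}
Suppose that $y<\infty$ and $d(y,\omega)<0$. There is a forward trap containing $\{\beta_*\}\times[b,y]$ whose interior contains the part of $\cN$ strictly between the two turning points, and in particular $\bar u$. If $d(y,\omega)>0$, there is a backward trap with the same properties, with $a$ in place of $b$.
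\end{lem}

\begin{proof}
Let $b<a$ and $h=\cH(\beta_*,b)>0$. By \eqref{Hend}, the lower arc of the forward excursion has an interior point $u^\circ=(\beta^\circ,v^\circ)$ with $\cH(u^\circ)<h$. The function $G$ first decreases and then increases, so $G<h$ on $[\beta^\circ,\beta_*]$. Hence $\{\cH=h,\ Q>0\}$ is a graph over this interval.

Form a Jordan curve as follows. Go from $(\beta_*,b)$ along the orbit through $(\beta_*,y)$ to $u^\circ$, then vertically down to this graph, and then along the graph to $(\beta_*,b)$. The flow enters the enclosed region through the vertical segment because $\dot\beta>0$ there, and through the graph by \eqref{energy}. The rest of the boundary is an orbit segment, which enters the interior after passing $u^\circ$. By compactness the closed region is a forward trap.

Its upper boundary is above $\cN$ and its lower boundary is below $\cN$. The sign of $\ddot\beta$ gives $E<\omega$ at the left turning point and $E>\omega$ at the right one, so $\bar u$ lies between them. The case $d>0$ is symmetric.
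\end{proof}

\begin{lem}\label{lem_orbits}
If $\omega<\omega_\infty$, every orbit of \eqref{planar} that stays in $\overline\cD$ throughout its maximal interval of existence meets the interior of a forward trap. If $\omega>\omega_\infty$, every such orbit meets the interior of a backward trap.
\end{lem}

\begin{proof}
For large $y$ the sign of $d(y,\omega)$ is that of $\omega-\omega_\infty$. By Lemmas \ref{lem_d} and \ref{lem_trap}, every point of $\cN$ is therefore interior to a trap of the required kind.

Suppose that the orbit misses $\cN$. It lies in $S$, since $\dot\beta>0$ on both edges, and $\beta$ is monotone on it. Compactify $\overline\cD$ by \eqref{planar_r}. Each limit set of the orbit is an invariant subset of a vertical segment, and $\dot\beta$ vanishes at just one point of that segment. So each limit set is $\bar u$, $P_L$ or $P_R$. The first is impossible because orbits converging to $\bar u$ spiral. Hence the orbit is $\gamma_R=\gamma_L$ and lies below $\cN$, which means that $\omega=\omega_\infty$.
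\end{proof}

An orbit from $P_R$ to $P_L$ stays in $\overline\cD$, since each side of $\cD$ can be crossed in only one direction. By the lemma, such an orbit exists only for $\omega=\omega_\infty$.

\begin{prop}\label{prop_H3}
For data in $\cD$ satisfying $\mathrm{(H1)}$, hypothesis $\mathrm{(H3)}$ holds if and only if $w_{2R}<\omega_-$ and $\omega_+<w_{2L}$.
\end{prop}

\begin{proof}
We treat $\omega=w_{2L}>\omega_0$; the other half is symmetric. If $\omega\le\omega_+$, then $\omega=\Omega(y)$ for some $y\in(v_*,\infty]$. Either a periodic orbit separates $u_L$ from $P_L$, or $\gamma_L$ comes from $P_R$. In both cases (H3) fails.

If $\omega>\omega_+$, then $d(\cdot,\omega)>0$ and there is no periodic orbit. The orbit $\gamma_L$ either meets $\cN$ or passes through $(\beta_*,b(\infty,\omega))$, and $b(\infty,\omega)>a(y,\omega)$ for large $y$. In both cases it meets a backward trap. By the Poincar\'e--Bendixson theorem it tends to the source $u_L$ in backward time.
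\end{proof}

\section{From a Peak to the End States}\label{sec_tools}

We construct profiles by integrating outward from their peaks. Transverse deviations contract in both directions, so direct estimates can take the place of the Exchange Lemma used in \cite{Hsu}. From now on $t$ denotes the fast time, $\xi=\xi_0+\eps t$. With $p=\eps u'$, equation \eqref{ode} becomes
\begin{equation}\label{fast}
\dot u=p,\qquad\dot p=(Df(u)-\xi_0-\eps t)p.
\end{equation}
For $\eps=0$ the vector $w=f(u)-\xi_0u-p$ is constant, and $u$ solves \eqref{planar} with parameters $(\xi_0,w)$ in place of $(s,w_{10},\omega)$.

\begin{lem}\label{lem_tail}
Suppose that $\re\lambda_\pm(\hat u)<\hat s$. There are $C,\nu>0$ and a neighborhood of $(\hat u,0,\hat s)$ such that, for data $(u(0),p(0),\xi_0)$ in it and $\eps\in[0,1]$, the solution of \eqref{fast} exists for $t\ge0$ and
\[
|p(t)|+|u(t)-u(\infty)|\le C|p(0)|e^{-2\nu t}.
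\]
The limit $u(\infty)$ and its first derivatives with respect to the data are jointly continuous in the data and $\eps$. If $\re\lambda_\pm(\hat u)>\hat s$, the same holds in backward time.
\end{lem}

\begin{proof}
Choose an inner product with $\langle(Df(u)-\xi_0)p,p\rangle\le-2\nu|p|^2$ for $(u,\xi_0)$ near $(\hat u,\hat s)$. While $u$ is near $\hat u$ we have $|p(t)|\le|p(0)|e^{-2\nu t}$. If $p(0)$ is small, this keeps $u$ near $\hat u$ and proves the estimate. A solution of the variational equations satisfies $\delta\dot u=\delta p$ and
\[
|\delta p(t)|\le e^{-2\nu t}\Big(|\delta p(0)|+Ct|p(0)|\big(|\delta\xi_0|+\sup_{[0,t]}|\delta u|\big)\Big).
\]
For small $p(0)$ it follows that $\delta u$ is bounded and $\delta p=O(e^{-\nu t})$. Thus $u(t)$ and its first derivatives converge as $t\to\infty$, uniformly in the data and in $\eps$.
\end{proof}

Given $z=(\hat\xi,\hat w_1,\omega^l,\omega^r)$ with $\omega^l>\omega^r$, define $\hat w_2$ and $\kappa$ by
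\begin{equation}\label{peak}
\omega^l=\hat w_2+\frac\kappa{B_2(\rho_1)},\qquad\omega^r=\hat w_2+\frac\kappa{B_2(\rho_2)}.
\end{equation}
By \eqref{B2}, $\kappa=\mu(\omega^l-\omega^r)>0$. The \emph{solution with peak $z$} is the solution of \eqref{sys} with
\[
u(\hat\xi)=\big(\sqrt{\rho_1\rho_2},\,e^{\kappa/\eps}\big),\qquad w(\hat\xi)=(\hat w_1,\hat w_2).
\]

\begin{lem}\label{lem_peak}
Let $Z$ be a closed ball in $\{\omega^l>\omega^r\}$, and let $r_0>0$ be small. For small $\eps$ and all $z\in Z$, the solution with peak $z$ reaches $v=1/r_0$ as $\xi$ increases, and $v\le Ce^{\kappa/\eps}$ until then. As $\eps\to0$, the value of $(\xi,w_1,w_2,u)$ at that point converges in $C^1(Z)$ to $(\hat\xi,\hat w_1,\omega^r,u^r)$. Here $u^r$ is the first point with $v=1/r_0$ on the orbit $\gamma_R$ with parameters $(\hat\xi,\hat w_1,\omega^r)$. The same holds for decreasing $\xi$, with $\omega^l$ and $\gamma_L$.
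\end{lem}

\begin{proof}
Put $r=1/v$ and $\tau=\log r$, and use the time $\zeta$ with $d\xi=\eps r\,d\zeta$ and $\zeta=0$ at the peak. Then
\[
\beta_\zeta=B_1-(\xi\beta+w_1)r,\qquad\tau_\zeta=-B_2+\xi r+w_2r^2,\qquad
(\xi,w_1,w_2)_\zeta=\eps(r,-\beta r,-1).
\]
Let $\chi'=(B_2-B_2(\rho_2))/B_1$ and $\chi(\sqrt{\rho_1\rho_2})=0$; this function is smooth on $(0,\rho_1)$. Introduce the slow variables
\[
c=\Big(\xi,\ w_1,\ w_2-\eps\,\frac{\tau+\chi(\beta)}{B_2(\rho_2)}\Big).
\]
Their initial value is $c_0=(\hat\xi,\hat w_1,\omega^r)$, and the system becomes
\[
\beta_\zeta=B_1(\beta)+rg_1,\qquad\tau_\zeta=-B_2(\beta)+rg_2,\qquad c_\zeta=\eps rg_3.
\]
Here and below the $g_i$ are smooth functions of $(\beta,r,c,\eps\tau,\eps)$. Since $\eps\tau$ stays bounded, so do the $g_i$ and their derivatives in $(\beta,\tau,c)$, as long as $c$ is bounded, $r\le1$, and $\beta$ stays in a compact subset of $(0,\rho_1)$.

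In a box $|\beta-\rho_2|\le\eta$, $r\le r_0$, we can use $\tau$ as the independent variable:
\begin{equation}\label{box}
\frac{d\beta}{d\tau}=-\frac{B_1(\beta)}{B_2(\beta)}+e^\tau g_4,\qquad\frac{dc}{d\tau}=\eps e^\tau g_5.
\end{equation}
The derivative of $-B_1/B_2$ at $\rho_2$ is $-2$. Choose $\eta$, and then $r_0$, so small that the $\beta$-derivative of the first right-hand side is at most $-1$ and the sides $|\beta-\rho_2|=\eta$ are crossed inward.

After a fixed time $\zeta_1$, during which $r$ is exponentially small and changes by a bounded factor, the solution is in the box. At that time $\tau=\tau_1=-\kappa/\eps+O(1)$ and $\partial_z\tau_1=O(1/\eps)$, while $\partial_z\beta$, $c-c_0$ and $\partial_z(c-c_0)$ are exponentially small. By \eqref{box} the solution stays in the box until $\tau=\tau_0=\log r_0$, and $c=c_0+O(\eps)$ throughout.

Let $(\delta\beta,\delta c)$ be a derivative with respect to $z$ at fixed $\tau$. At $\tau_1$ we have $\delta\beta=O(1/\eps)$ and $\delta c=\delta c_0+o(1)$. The variational equations of \eqref{box} give
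\begin{align*}
|\delta\beta(\tau)|&\le C\eps^{-1}e^{\tau_1-\tau}+Ce^\tau\sup|\delta c|,\\
|\delta c(\tau)-\delta c(\tau_1)|&\le C\eps\int_{\tau_1}^{\tau_0}e^{\tau'}\big(|\delta\beta|+|\delta c|\big)\,d\tau'
\le C|\tau_1|e^{\tau_1}+C\eps\sup|\delta c|.
\end{align*}
Hence $\delta c\to\delta c_0$ uniformly.

Now let $\eps\to0$ and let $z$ converge. Along a subsequence, $\beta$ and $\delta\beta$ converge locally uniformly on $(-\infty,\tau_0]$. The limit of $\beta$ stays in the box and solves the first equation of \eqref{box} with $\eps=0$ and $c=c_0$. The limit of $\delta\beta$ is a bounded solution of the corresponding variational equation. By contraction, each of these equations has only one such solution, namely $\gamma_R$ and its derivative with respect to $z$. This proves convergence in $C^1(Z)$, because at $\tau_0$ the third component of $c$ differs from $w_2$ by $O(\eps)$ in $C^1$. For decreasing $\xi$, interchange $\rho_1$ and $\rho_2$.
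\end{proof}

\section{Configuration of an Arbitrary Profile}\label{sec_config}

\subsection{Properties of Exact Solutions}

\begin{lem}\label{lem_nodal}
Let $u$ solve \eqref{ode}, and let $\alpha$ be one of $\rho_1-\beta$, $\beta-\rho_2$ and $v$. There is no interval $[\xi_1,\xi_2]$ on which $\alpha$ vanishes exactly at the two end points. If $u$ has end states in $\cD$, then it takes values in $\cD$.
\end{lem}

\begin{proof}
In each case $\eps\alpha''=((g-\xi)\alpha)'+\alpha$ with a smooth function $g$, equal to $v(\beta-\rho_2)/\beta$, $v(\beta-\rho_1)/\beta$ or $vB_2$, respectively. On such an interval, integration would give $\eps(\alpha'(\xi_2)-\alpha'(\xi_1))=\int\alpha$, which is impossible for either sign of $\alpha$. If $\alpha$ has positive limits at $\pm\infty$, it follows that $\alpha\ge0$. A zero would then be a double zero, and would force $\alpha\equiv0$.
\end{proof}

The next lemma will rule out small oscillations between two high peaks.

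\begin{lem}\label{lem_unimodal}
Let $u:\R\to\cD$ be a nonconstant solution of \eqref{ode}. If $v$ has local maxima at $\xi_1<\xi_2<\xi_3$, then $v(\xi_2)\ge\min\{v(\xi_1),v(\xi_3)\}$.
\end{lem}

\begin{proof}
Let $n(\theta)=(\cos\theta,\sin\theta)$. Since $u'$ never vanishes, we may write $u'=|u'|n'(\theta)$, and $d\theta/d\xi>0$ by \eqref{turn}. Use $\theta$ as the parameter and put
\[
h(\theta)=u\cdot n(\theta),\qquad J(\theta)=h(\theta+2\pi)-h(\theta).
\]
Then $h'=u\cdot n'$. The local maxima of $v$ are the points with $\theta\equiv\pi/2\pmod{2\pi}$, and $h=v$ there. If the lemma were false, $J$ would be negative at one point and positive at a later one. So it suffices to show that $J'<0$ at every zero of $J$.

Let $J(\theta_0)=0$, and evaluate $n,n',h$ at $\theta_0$. Let $\xi_-<\xi_+$ correspond to $\theta_0$ and $\theta_0+2\pi$, and put $u_\pm=u(\xi_\pm)$. Then $u_+-u_-=J'(\theta_0)n'$. On $[\xi_-,\xi_+]$ the function $u\cdot n$ first decreases and then increases. At both ends it equals $h$ and has zero derivative. Therefore \eqref{sys} yields
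\[
\big(f(u_+)-f(u_-)\big)\cdot n=\int_{\xi_-}^{\xi_+}(h-u\cdot n)\,d\xi>0.
\]
The left side is $J'(\theta_0)$ times the mean of $n\cdot Df\,n'=-\det(n',Df\,n')$ over the segment $[u_-,u_+]\subset\cD$. This mean is negative by \eqref{turn}.
\end{proof}

\subsection{Convergence Away from the Shock}
For the rest of this section the data lie in $\cD$ and satisfy (H1), and $u_n:\R\to\cD$ are solutions of \eqref{ode}, with $\eps_n\to0$, that converge to $U$ in distributions. No boundary conditions are assumed. Put
\[
w^0(\xi)=f(u_L)-\xi u_L\quad(\xi<s),\qquad w^0(\xi)=f(u_R)-\xi u_R\quad(\xi>s),
\]
so that $(w^0)'=-U$.

Weak convergence could a priori conceal rapid oscillations along periodic orbits of the planar systems. The strict convexity of $V$ excludes this.

\begin{prop}\label{prop_strong}
We have $w_n\to w^0$ locally uniformly on $\R\setminus\{s\}$. For each $\eta>0$, $u_n\to u_L$ uniformly on $(-\infty,s-\eta]$ and $u_n\to u_R$ uniformly on $[s+\eta,\infty)$.
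\end{prop}

\begin{proof}
Since the limits are prescribed, we may pass to subsequences freely.

\emph{Step 1.} The components of $u_n$ are positive, so they converge as measures. Hence $w_n=w^0+\bar w_n+o(1)$ locally uniformly on $\R\setminus\{s\}$, for some constant vectors $\bar w_n$. Integrating the $\beta$-equation of \eqref{sys} over $[s-2,s-1]$ bounds the first component of $\bar w_n$. Dividing the $v$-equation by $(1+v_n)^2$ and integrating bounds the second, because $\int(1+v_n)^{-2}$ is bounded below by Jensen's inequality. So we may assume that $\bar w_n\to\bar w$. Locally uniformly for $\xi<s$,
\begin{equation}\label{left}
\eps_nu_n'=f(u_n)-f(u_L)-\xi(u_n-u_L)-\bar w+o(1).
\end{equation}

Fix a large number $N$. For large $n$, \eqref{left} gives $v_n'>0$ at every point of $[-N-3,-N]$ where $v_n=v_L+1$. If $v_n>v_L+1$ somewhere in $[-N-3,-N-1]$, the inequality would persist on $[-N-1,-N]$, contrary to weak convergence. Thus on $[-N-3,-N-1]$ the values of $u_n$ lie in a bounded set independent of $N$, and $p_n=\eps_nu_n'$ is bounded in $n$. Since $N$ is large, \eqref{ode} gives $\eps_n|p_n|'\ge|p_n|$ there. So $u_n'\to0$, and hence $u_n\to u_L$, uniformly on $[-N-3,-N-2]$. Now \eqref{left} shows that $\bar w=0$.

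\emph{Step 2.} Let $\xi_1<\xi_2<s$ be so close to $s$ that $(\xi,w_1^0(\xi))$ is admissible for $\xi$ near $[\xi_1,\xi_2]$. Put $V_n(\beta,\xi)=-(\xi\beta+w_{1,n}(\xi))/A(\beta)$. Near this interval $V_n(\beta_L,\cdot)\to v_L$ uniformly, and $\partial_\beta V_n(\beta_L,\cdot)$ converges uniformly. By \eqref{Vfrac} there is $\nu>0$ such that, for large $n$,
\begin{equation}\label{convex}
V_n(\beta,\xi)\ge V_n(\beta_L,\xi)+\partial_\beta V_n(\beta_L,\xi)(\beta-\beta_L)+\nu(\beta-\beta_L)^2.
\end{equation}
Weak convergence provides points $\xi_{1,n}\to\xi_1$ and $\xi_{2,n}\to\xi_2$ with $\beta_n(\xi_{1,n})\ge\frac12(\rho_2+\beta_L)$ and $\beta_n(\xi_{2,n})\le\frac12(\beta_L+\rho_1)$. Since $\eps_n\beta_n'=A(V_n-v_n)$,
\[
\int_{\xi_{1,n}}^{\xi_{2,n}}\big(V_n(\beta_n,\xi)-v_n\big)\,d\xi
=\eps_n\int_{\beta_n(\xi_{1,n})}^{\beta_n(\xi_{2,n})}\frac{d\beta}{A(\beta)}\le C\eps_n.
\]
Insert \eqref{convex} and use the weak convergence of $\beta_n$ and $v_n$. The result is $\int_{\xi_1}^{\xi_2}(\beta_n-\beta_L)^2\to0$.

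\emph{Step 3.} By Fubini's theorem and Chebyshev's inequality, there are $\xi_n\in[\xi_1,\xi_2]$ with
\[
v_n(\xi_n)\le2v_L,\qquad\int_0^1\big(\beta_n(\xi_n+\eps_nt)-\beta_L\big)^2dt\to0.
\]
Along a subsequence, $\xi_n\to\bar\xi$, and for small $t\ge0$ the functions $u_n(\xi_n+\eps_nt)$ converge to a solution of the planar system with parameters $(\bar\xi,w^0(\bar\xi))$. This solution has $\beta\equiv\beta_L$, and hence $v\equiv v_L$. Thus $u_n(\xi_n)\to u_L$ and $p_n(\xi_n)\to0$. Lemma \ref{lem_tail} gives uniform convergence on $(-\infty,\xi_1]$. Steps 2 and 3 apply in the same way to the right of $s$.
\end{proof}

The functions $w_{1,n}$ are uniformly Lipschitz, so they converge uniformly near $s$ as well.

\begin{lem}\label{lem_stuck}
Suppose that $\xi_n\to s$, $w_{2,n}(\xi_n)\to\omega$ and $u_n(\xi_n)\to\hat u$. If $\hat u$ is interior to a forward trap of \eqref{planar}, then $\omega=w_{2R}$. If it is interior to a backward trap, then $\omega=w_{2L}$.
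\end{lem}

\begin{proof}
Let $K$ be the forward trap and $T$ its time. Suppose that $(\xi,w)$ remains in a sufficiently small neighborhood of $(s,w_{10},\omega)$. By continuous dependence, a solution of $\dot u=f(u)-\xi u-w$ starting in $K$ then stays near $K$ for time $T$, and is again in $K$ at time $T$. We can repeat this as long as $(\xi,w)$ remains in the neighborhood, and meanwhile $w'=-u$ is bounded. Hence $u_n$ is uniformly bounded on $[\xi_n,s+\eta_0]$ for some $\eta_0>0$ and all large $n$. By Proposition \ref{prop_strong}, $|w_2^0(s+\eta)-\omega|\le C\eta$ for $0<\eta<\eta_0$. Letting $\eta\to0$ gives $\omega=w_{2R}$. The backward case is the same.
\end{proof}

\section{Proof of the Main Theorem}\label{sec_complete}

In the first two subsections we assume that both inequalities in \eqref{crit} are strict. By Proposition \ref{prop_H3}, this is equivalent to (H3).

\subsection{Existence of the Two Profiles}\label{subsec_exist}
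We use a standard consequence of the contraction mapping principle. Suppose that maps $\mathcal F_\eps$ between Euclidean spaces converge to $\mathcal F_0$ in $C^1$ near a zero $z_0$ of $\mathcal F_0$, and that $D\mathcal F_0(z_0)$ is invertible. Then for small $\eps$ the map $\mathcal F_\eps$ has exactly one zero in a fixed neighborhood of $z_0$, and this zero tends to $z_0$.

Let $T^\pm_\eps(z)$ be the limits as $\xi\to\pm\infty$ of the solution with peak $z$. Consider a peak with $(\hat\xi,\hat w_1,\omega^r)=(s,w_R)$. Its orbit $\gamma_R$ tends to $u_R$, so it travels from $v=1/r_0$ into the neighborhood of Lemma \ref{lem_tail} in a finite fast time. By Lemmas \ref{lem_peak} and \ref{lem_tail}, the map $T_\eps^+$ is defined near this peak for small $\eps$, and
\[
T^+_\eps(z)\to\bar u(\hat\xi,\hat w_1,\omega^r)\quad\text{in }C^1.
\]
Likewise $T^-_\eps(z)\to\bar u(\hat\xi,\hat w_1,\omega^l)$ in $C^1$ near any peak with $(\hat\xi,\hat w_1,\omega^l)=(s,w_L)$.

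\emph{One peak.} Near $z_0=(s,w_{10},w_{2L},w_{2R})$ we solve
\begin{equation}\label{one}
T_\eps^-(z)=u_L,\qquad T_\eps^+(z)=u_R.
\end{equation}
The limiting map has the smooth left inverse \eqref{def_s}, so its derivative is invertible. The locally unique solution of \eqref{one} defines $u^{(1)}_\eps$.

\emph{Two peaks.} Let $z_1$ and $z_2$ range near
\[
z_{10}=(s,w_{10},w_{2L},\omega_\infty),\qquad z_{20}=(s,w_{10},\omega_\infty,w_{2R}).
\]
For $\omega=\omega_\infty$ the connection $\gamma=\gamma_R=\gamma_L$ crosses the line $\beta=\beta_*$ once, transversally. We keep this line fixed as the peaks vary. By Lemma \ref{lem_peak}, the solution with peak $z_1$ follows $\gamma$ forward to the line, and the solution with peak $z_2$ follows $\gamma$ backward to it. Let $m^+_\eps(z_1)$ and $m^-_\eps(z_2)$ be the values of $(\xi,w_1,w_2,v)$ at these crossings. We solve
\begin{equation}\label{two}
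T_\eps^-(z_1)=u_L,\qquad T_\eps^+(z_2)=u_R,\qquad m_\eps^+(z_1)=m_\eps^-(z_2).
\end{equation}
These eight equations converge in $C^1$, and $(z_{10},z_{20})$ solves the limiting equations.

Take a vector in the kernel of the limiting derivative. By the first three matching equations, the two peaks have the same variations of $\hat\xi$ and of $\hat w_1$, and $\delta\omega_1^r=\delta\omega_2^l$. By the invertibility in the one-peak case, the variations of $\hat\xi$, $\hat w_1$, $\omega_1^l$ and $\omega_2^r$ vanish. The last matching equation becomes $\partial_\omega d(\infty,\omega_\infty)\,\delta\omega_1^r=0$, so the vector is zero by Lemma \ref{lem_d}. Thus \eqref{two} has a locally unique solution. The two solutions of \eqref{sys} then agree at a point, and together they define $u_\eps^{(2)}$.

The rates \eqref{rates} follow from Lemma \ref{lem_peak} and $\kappa=\mu(\omega^l-\omega^r)$. For either family and each fixed $\xi\ne s$, Lemma \ref{lem_tail} shows that $u_\eps(\xi)$ tends to the corresponding end state and that $\eps u_\eps'(\xi)\to0$. So $w_\eps(\xi)\to w^0(\xi)$. The components of $w_\eps$ are monotone by Lemma \ref{lem_nodal}, and hence $w_\eps\to w^0$ in $L^1_{\rm loc}$. Differentiating, we obtain $u_\eps\to U$ in distributions.

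\subsection{Classification of the Profiles}
Let $u_n$ solve \eqref{ode}--\eqref{bc}, with $\eps_n\to0$, and converge to $U$. By Lemma \ref{lem_nodal} the results of Section \ref{sec_config} apply. It suffices to show that every subsequence has a further subsequence whose terms belong to the two families.

Since $w_{2,n}$ is strictly decreasing, we may use $\omega=w_{2,n}\in[w_{2R}-1,w_{2L}+1]$ as the independent variable. On this interval $\xi$ and $w_{1,n}$ are bounded, and on $[w_{2R},w_{2L}]$ they tend uniformly to $s$ and $w_{10}$. Put $k_n=\eps_n\log\max\{v_n,1\}$. Where $v_n>1$,
\begin{equation}\label{tent}
\frac{dk_n}{d\omega}=-B_2(\beta_n)+\frac\xi{v_n}+\frac\omega{v_n^2},\qquad
\eps_n\frac{d\beta_n}{d\omega}=A(\beta_n)+\frac{\xi\beta_n+w_{1,n}}{v_n}.
\end{equation}
The $k_n$ are therefore uniformly Lipschitz. By Proposition \ref{prop_strong} we may assume that they converge uniformly to a function $k$ with $k(w_{2R})=k(w_{2L})=0$.

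Call $\omega\in(w_{2R},w_{2L})$ \emph{low} if, along some subsequence, $v_n(\omega_n)$ is bounded for some $\omega_n\to\omega$. In that case a further subsequence converges in fast time to an orbit of \eqref{planar}, which stays in $\overline\cD$ throughout its interval of existence. If $\omega\ne\omega_\infty$, this orbit meets the interior of a trap by Lemma \ref{lem_orbits}, contradicting Lemma \ref{lem_stuck}. So only $\omega_\infty$ can be low.

If no value is low, let $I=(w_{2R},w_{2L})$. Otherwise $k(\omega_\infty)=0$, and we let $I$ be each of $(w_{2R},\omega_\infty)$ and $(\omega_\infty,w_{2L})$ in turn. Write $I=(\omega^r,\omega^l)$. Then $k$ vanishes at both ends of $I$, and $v_n\to\infty$ locally uniformly in $I$.

By \eqref{tent}, on compact parts of $I$ the function $\beta_n$ can cross a given compact subinterval of $(\rho_2,\rho_1)$ only upward, and does so within an $\omega$-interval of length $O(\eps_n)$. Along a subsequence there is thus $\hat w_2\in\overline I$ such that $\beta_n\to\rho_2$ on $(\omega^r,\hat w_2)$ and $\beta_n\to\rho_1$ on $(\hat w_2,\omega^l)$. The slope of $k$ is $-B_2(\rho_2)>0$ on the first interval and $-B_2(\rho_1)<0$ on the second. Since $k$ vanishes at both ends, $\hat w_2$ lies in $I$, and $\hat w_2$ and $\kappa=k(\hat w_2)$ satisfy \eqref{peak}. Moreover $\beta_n=\sqrt{\rho_1\rho_2}$ at points tending to $\hat w_2$. Hence $u_n$ is a solution with a peak tending to $(s,w_{10},\omega^l,\omega^r)$.

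If no value is low, this peak tends to $z_0$ and solves \eqref{one}. So $u_n=u^{(1)}_{\eps_n}$ for large $n$.

Otherwise $u_n$ has peaks tending to $z_{10}$ and $z_{20}$. Let $\xi_n^+$ and $\xi_n^-$ be the positions of the crossings that define $m^+_{\eps_n}$ and $m^-_{\eps_n}$ for these peaks. At both of them $v_n$ is bounded and $w_{2,n}\to\omega_\infty$. Suppose that $\xi_n^+\ne\xi_n^-$ along a subsequence. Around $\xi_n^+$ the solution follows every compact arc of $\gamma$ in $C^1$. Since $\gamma$ crosses $\beta=\beta_*$ only once and is unbounded at both ends, the maximum of $v_n$ between $\xi_n^+$ and $\xi_n^-$ tends to infinity. So $v_n$ has a local maximum between them, at which $k_n\to k(\omega_\infty)=0$. On each side of it $v_n$ has a local maximum at which $k_n$ has a positive limit. This contradicts Lemma \ref{lem_unimodal}.

Therefore $\xi_n^+=\xi_n^-$ for large $n$. The two peaks solve \eqref{two}, and $u_n=u^{(2)}_{\eps_n}$. This proves (b).

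\subsection{The Criterion and Its Consequences}

\begin{proof}[Proof of (a)]
Suppose that a sequence $u_n$ as in (a) exists and that $w_{2L}<\omega_+$. Then $d(y,w_{2L})<0$ for some finite $y$. By Lemma \ref{lem_trap}, $u_L$ is interior to a forward trap for $\omega=w_{2L}$. By Proposition \ref{prop_strong} we can let $\xi_n\uparrow s$ so slowly that $(u_n,w_n)(\xi_n)\to(u_L,w_L)$. Lemma \ref{lem_stuck} gives $w_{2L}=w_{2R}$, contrary to Lemma \ref{lem_H1}. The inequality $w_{2R}>\omega_-$ is excluded in the same way by a backward trap around $u_R$. Viscous profiles take values in $\cD$ by Lemma \ref{lem_nodal}, so none exists when \eqref{crit} fails.

Conversely, assume \eqref{crit}. By Lemma \ref{lem_H1}, the quadruples $(s,w_{10},w_{2L}+\frac1n,w_{2R}-\frac1n)$ define data that tend to $(u_L,u_R)$ and satisfy \eqref{crit} strictly. Let $u_n$ be the one-peak solution for these data, with $\eps_n$ sufficiently small. Then $w_n\to w^0$ in $L^1_{\rm loc}$, and so $u_n\to U$.
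\end{proof}

\begin{proof}[Proof of (c)]
The bounds come from Proposition \ref{prop_Omega}, and they give $\omega_\pm=0$ when $s=0$. When $s\ne0$, Proposition \ref{prop_focus} shows that $\Omega$ is not constant, so $\omega_-<\omega_+$.

For any $s\neq0$, choose $w_{10}$ so negative that $(s,w_{10})$ is admissible. One of the intervals $(\omega_-,\omega_0)$ and $(\omega_0,\omega_+)$ is nonempty. Taking $w_{2R}$ in the first or $w_{2L}$ in the second, we obtain from Lemma \ref{lem_H1} data that satisfy (H1) and violate \eqref{crit}. Finally, \eqref{crit} fails exactly when $d(y,w_{2L})<0$ or $d(y,w_{2R})>0$ for some finite $y$. This is an open condition by Lemma \ref{lem_d}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) If $s=0$, then $\omega_\pm=\omega_0$, and Lemma \ref{lem_H1} shows that \eqref{crit} is strict. In the other case $w_{2L}>0$, and if $s<0$ we also have $w_{2L}=v_L^2B_2(\beta_L)-sv_L>-sv_*$. So $w_{2L}>\omega_+$ by (c). Similarly $w_{2R}<\omega_-$.

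(ii) The vector $w_L$ depends only on $u_L$ and $s$. At $s=\re\lambda_\pm(u_L)$ we have $V(\beta_L)=v_L$ and $V'(\beta_L)=0$. By \eqref{Vfrac} the pair $(s,w_{10})$ is then admissible, with $\beta_*=\beta_L$ and $\omega_0=w_{2L}$. Proposition \ref{prop_focus} gives $d(y,w_{2L})<0$ for some finite $y$. This inequality persists for nearby $s$, so \eqref{crit} fails.
\end{proof}

\begin{rmk}\label{rmk_edge}
Suppose that data in $[\rho_2,\rho_1]\times(0,\infty)$, with $\beta_L\neq\beta_R$, satisfy (H1), and that at least one state lies on an edge $\beta=\rho_i$. Then $\ell(\rho_i)=0$ and that edge is invariant. We check (H2) and (H3).

If both states lie on edges, then $s=0$, and (H1) forces $\beta_L=\rho_1$ and $\beta_R=\rho_2$. So $w_{2R}<0<w_{2L}$, and the orbits in (H3) are vertical half-lines.

Suppose that one state has $\beta=\rho_1$ and the other is in $\cD$. Then $V'<0$, so the interior state is $u_R$. The half-line above $u_L$ is $\gamma_L$. Since $E$ is increasing,
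\[
w_{2R}<E(\rho_1-)=\min_v\big(v^2B_2(\rho_1)-sv\big)<w_{2L}.
\]
For $\omega=w_{2R}$, define $G$ with base point $\beta_R$. Then $\cH$ has compact sublevel sets in $S$ and decreases along all nonconstant orbits, so $\gamma_R$ tends to $u_R$. The edge $\beta=\rho_2$ is symmetric.

The one-peak construction in Section \ref{subsec_exist} uses only (H1)--(H3), with $\bar u$ denoting the local continuation of the two hyperbolic equilibria. These data therefore have a viscous profile with growth rate $\mu e_0$.
\end{rmk}

\section{Solutions for Arbitrary Riemann Data}\label{sec_all}

We prove Theorem \ref{thm_all} by the continuation method of Dafermos \cite{Daf}, for which we supply an a priori bound. Extend $B_1$ smoothly from $[\rho_2,\rho_1]$ to $\R$, and keep $B_2=B_1'/2$. For $N\ge2$ and $0\le\theta\le1$ consider
\begin{equation}\label{homotopy}
\eps u''+\xi u'=\theta Df(u)u',\qquad u(-N)=u_L,\quad u(N)=u_R.
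\end{equation}
The constants below may depend on $\eps$, but not on $N$ or $\theta$. The proof of Lemma \ref{lem_nodal} applies to \eqref{homotopy}. It shows that $\rho_2\le\beta\le\rho_1$ and that $v$ changes sign at most once.

Let $\varphi=\eps v'-\theta v^2B_2+\xi v$, so that $\varphi'=v$. Fix a smooth function $\psi$ equal to $v_L\xi$ for $\xi\le-1$ and to $v_R\xi$ for $\xi\ge1$. The derivative of $\varphi-\psi$ vanishes at $\pm N$. Hence at a maximum point of $\varphi-\psi$, even at an end point, we have $v=\psi'$ and $v'\le\psi''$. At that point
\[
\varphi-\psi\le\eps\psi''+C(\psi')^2+\xi\psi'-\psi\le C.
\]
A minimum is treated in the same way, so $|\varphi-\psi|\le C$. Since $v$ changes sign at most once, there is a constant $M\ge1+|v_L|+|v_R|$ such that $\int|v|\le M$ over every interval of length one.

At points where $\xi\ge-1$ and $|v|\ge M$, the bound $|\varphi|\le M|\xi|+C$ gives
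\[
\eps(\log|v|)'=\theta vB_2-\xi+\varphi/v\le C|v|.
\]
For each $\xi\in[0,N]$, the interval $[\xi-1,\xi]$ contains a point with $|v|\le M$. Integrating from the last such point gives $|v(\xi)|\le Me^{CM/\eps}$. The symmetric argument covers $\xi\le0$. So $|u|\le C$.

The function $\theta f(u)-\xi u-\eps u'$ has derivative $-u$ and bounded integral over $[0,1]$. Hence $|u'(0)|\le C$, and \eqref{homotopy} gives
\begin{equation}\label{gauss}
|u'(\xi)|\le C\exp\big((C|\xi|-\xi^2/2)/\eps\big).
\end{equation}

Inverting the left side of \eqref{homotopy} under the boundary conditions turns the problem into a fixed point equation for a compact map of $C^1([-N,N];\R^2)$. The map is constant when $\theta=0$, and its fixed points are uniformly bounded. The Leray--Schauder theorem gives a solution for $\theta=1$. As $N\to\infty$, a subsequence converges to a solution of \eqref{ode}, which satisfies \eqref{bc} by \eqref{gauss}. \qed

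\section{Proof of Proposition \ref{prop_focus}}\label{sec_focus}

Let $\omega=\omega_0$. Both $F$ and $G$ then have a nondegenerate minimum, equal to $0$, at $\beta_*$. On the two sides $\pm(\beta-\beta_*)\ge0$ we can write $F=F_\pm(G)$ and $G=G_\pm(F)$. These functions are increasing, and $C^1$ up to $0$.

\emph{Step 1: reduction to a comparison of $F_+$ and $F_-$.} Put $Y=Q-F$. By \eqref{lienard}, $\dot Y=-A^{-1/2}(E-\omega_0)$. So $Y$ increases along both excursions, when each is traversed starting from $(\beta_*,y)$, and
\[
\frac{dG}{dY}=-Y-F_\pm(G),
\]
with $F_-$ on the forward excursion and $F_+$ on the backward one. Both solutions start from $G=0$ at the same value of $Y$. They return to $G=0$ at $Y=A(\beta_*)^{-1/2}(v_*-a)$ and $Y=A(\beta_*)^{-1/2}(v_*-b)$, respectively. For $y$ near $v_*$ they remain small, by \eqref{energy}.

Suppose that $F_+<F_-$ for all small $G>0$. By comparison, the backward solution is then strictly larger and returns later, so $b<a$. The opposite inequality gives $b>a$. Thus if $G_--G_+$ has a constant nonzero sign for small $F>0$, then $d(y,\omega_0)$ has that sign for $y$ near $v_*$.

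\emph{Step 2: a formula for $G_\pm''$.} Rescaling $(\beta,\rho_1,\rho_2)$, $v$ and time by positive factors, we may assume that $\beta_*=v_*=1$. This changes neither $\sigma=\sigma(\beta_*)$ nor the sign of $s$. Put $A_*=A(1)$ and $\varrho=\rho_1\rho_2$. Then $s=B_1'(1)=\sigma A_*$, and
\[
\ell=A_*\big(1-\sigma(\beta-1)\big),\qquad\ell-A=\frac{\varrho(\beta-1)^2}\beta.
\]
The second identity holds because $\ell-A$ has a double zero at $1$ and differs from $\varrho/\beta$ by an affine function. Define
\[
q_i=A_*\big((1-\sigma)\beta+i(1+\sigma)\big)\quad(i=1,3),\qquad j=\frac{\beta(\beta-1)}{q_1}.
\]
Note that $q_1=(\beta+1)\ell+s\beta(\beta-1)$. Differentiating $1-1/V=\varrho(\beta-1)^2/(\beta\ell)$ gives
\begin{equation}\label{Vprime}
V'=\frac{\varrho(\beta-1)q_1}{\beta^2A^2},\qquad V-1=AV'j.
\end{equation}
By \eqref{VE}, $2(E-\omega_0)=AVV'-s(V-1)=AV'(V-sj)$. Hence
\[
\Lambda:=4G'/F'=A^{-1/2}(V-sj).
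\]
We differentiate, using $-A'/A=(s+AV')/\ell$ and $1-sj=(\beta+1)\ell/q_1$:
\[
A^{1/2}\Lambda'=\tfrac32V'+s\Big(\frac{1-sj}{2\ell}-j'\Big)=\tfrac32V'-\frac{s(\beta-1)q_3}{2q_1^2}.
\]
Dividing by $A^{1/2}F'=2V'$, we obtain
\[
4G_\pm''(F)=\frac34-\frac s{4\varrho}\,\Phi(\beta_\pm),\qquad\Phi=\frac{\beta^2A^2q_3}{q_1^3},
\]
where $\beta_-<1<\beta_+$ are the two points with the given value of $F$. The functions $G_\pm$ have the same value and the same derivative at $0$. So $G_--G_+$ has the sign of $s\big(\Phi(\beta_+)-\Phi(\beta_-)\big)$, provided that this sign is constant for small $F>0$.

\emph{Step 3: the sign.} Since $A=\ell/V$,
\begin{equation}\label{Phiprime}
\Phi'=\frac{\beta^2A^2}{q_1^3}\Big(\frac{6A_*^2(1+\sigma)^2}{\beta q_1}-2q_3\Big(\frac s\ell+\frac{V'}V\Big)\Big),
\qquad\Phi'(1)=\frac{(1-\sigma)(3+\sigma)}8.
\end{equation}
As $s=\sigma A_*$, this proves the proposition unless $\sigma=1$ or $\sigma=-3$.

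In these two cases $\Phi(1)\ne0$, and \eqref{Vprime} and \eqref{Phiprime} give
\[
\Psi:=\frac{\Phi'}{\Phi F'}=-A^{1/2}\Big(\frac1V+\frac\vartheta{V^2}\Big),
\]
where
\[
\vartheta=\frac{A_*\beta(2-\beta)}\varrho\quad(\sigma=1),\qquad
\vartheta=\frac{3A_*\beta(3\beta-2)(2\beta^2-2\beta+1)}{\varrho(3-2\beta)(2\beta-1)^2}\quad(\sigma=-3).
\]
Since $V'(1)=0$ and $A'(1)=-\sigma A_*$,
\[
\Psi'(1)=A_*^{1/2}\Big(\frac\sigma2\big(1+\vartheta(1)\big)-\vartheta'(1)\Big).
\]
In both cases $\vartheta(1)>0$. If $\sigma=1$, then $\vartheta'(1)=0$ and $\Psi'(1)>0$. If $\sigma=-3$, then $\vartheta'(1)=4\vartheta(1)$ and $\Psi'(1)<0$. The derivative of $\log\big(\Phi(\beta_+)/\Phi(\beta_-)\big)$ with respect to $F$ is $\Psi(\beta_+)-\Psi(\beta_-)$, which therefore has a constant nonzero sign for small $F>0$. So does $\Phi(\beta_+)-\Phi(\beta_-)$, and the proof is complete. \qed

\end{document}
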